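\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title[Quasibounded Monge--Amp\`ere solutions]{Quasibounded Monge--Amp\`ere solutions: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; Secondary 32U05, 32U15}

\begin{document}

\begin{abstract}
A theorem of Nilsson asserts that the complex Monge--Amp\`ere equation on a B-regular domain has a unique pluri-quasibounded solution for pluri-quasibounded boundary data that are continuous off a b-pluripolar set and have a minorant in $\cE(\Omega)$. We show that the existence assertion is false as stated, already in the unit ball of $\C^2$. Under the original hypotheses, we give a short proof of the uniqueness assertion, and of existence when boundary limits are taken along the sublevel sets of a plurisuperharmonic function. We then determine exactly when the limits are attained without restriction, which gives the original conclusion in every case in which it is true. The only comparison principle we quote is that of Bedford and Taylor for bounded functions.
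\end{abstract}

\maketitle

\section{Introduction}
The Dirichlet problem for the complex Monge--Amp\`ere operator on a bounded B-regular domain $\Omega\subset\C^n$ is classical when the boundary data are continuous. A positive measure $\mu$ on $\Omega$ is called \textit{compliant} if for every $f\in C(\bd\Omega)$ there is a bounded plurisubharmonic function $Pf$ with $(dd^cPf)^n=\mu$ which tends to $f$ at every boundary point. Discontinuous and unbounded data have been studied in \cite{nw,nilsson22,nilsson25,nilsson}, and for the homogeneous equation also in \cite{dlh,dao}.

In \cite{nilsson}, growth is measured against plurisuperharmonic functions. Let us call $v$ a \textit{weight} if it is plurisuperharmonic on $\Omega$, $v\geq1$ and $v\not\equiv+\infty$. We always extend a weight to $\bd\Omega$ by $v(\zeta):=\liminf_{z\to\zeta}v(z)$. It is then lower semicontinuous on $\overline\Omega$. For a function $f$ on $\Omega$ or on $\bd\Omega$, we write $f\prec v$ if for every $\eps>0$ there is a constant $M_\eps\geq0$ with
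\[
f\leq\eps v+M_\eps .
\]
A function $f$ is \textit{pluri-quasibounded} if $|f|\prec v$ for some weight $v$, and a set $E\subset\bd\Omega$ is \textit{b-pluripolar} if some weight equals $+\infty$ on $E$. Both properties persist when another weight is added to $v$.

Let $\mu$ be compliant, and let $\varphi:\bd\Omega\to[-\infty,+\infty]$ be pluri-quasibounded, and continuous and locally bounded off a b-pluripolar set $E$. Suppose also that some $\psi$ in the Cegrell class $\cE(\Omega)$ satisfies $\limsup_{z\to\zeta}\psi(z)\leq\varphi(\zeta)$ on $\bd\Omega$. Nilsson's main theorem \cite[Theorem~3.7]{nilsson} states that the problem
\begin{equation}\label{D}\tag{D}
\begin{cases}
u\in\cD(\Omega),\\
(dd^cu)^n=\mu,\\
\lim_{z\to\zeta}u(z)=\varphi(\zeta)\qquad\text{for all }\zeta\in\bd\Omega\setminus E
\end{cases}
\end{equation}
then has exactly one pluri-quasibounded solution. Here $\cD(\Omega)$ is the B\l ocki--Cegrell class. (All references to \cite{nilsson} are to the arXiv version; we have not compared it with the journal version.)

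Our aim is to simplify the proof, but the statement cannot be proved as it stands, because \textit{its existence part is false}. In Section~\ref{sec:example} we construct data on the unit sphere of $\C^2$ which satisfy all the hypotheses, with $E$ a single point, and which are not the boundary limits of any plurisubharmonic function. Enlarging $E$ does not help.

In Section~\ref{sec:main} we prove the uniqueness part as stated, together with a corrected existence part. No hypothesis is added. The one change is that $u(z)$ is required to tend to $\varphi(\zeta)$ when $z\to\zeta$ \textit{with $v(z)$ bounded}, for a suitable weight $v$. In Section~\ref{sec:boundary} we show that this restriction can be dropped at $\zeta\notin E$ if and only if $u$ is bounded near $\zeta$. In the ball, or when $\varphi$ is bounded from above, it follows that \eqref{D} has a pluri-quasibounded solution precisely when, for each $\zeta\notin E$, the data have a plurisubharmonic minorant that is bounded near $\zeta$.

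The argument in \cite{nilsson} uses the comparison principles in Cegrell classes from \cite{acch,aclr}, two lemmas that replace weights by elements of $\cE(\Omega)$, a harmonic Dirichlet problem, and the solution for bounded discontinuous data from \cite{nilsson25}. It also treats data bounded from above as a separate case. We need none of this. Our main observation is that quasiboundedness forces all the functions involved to be \textit{bounded on the set where a comparison fails}, so that Bedford--Taylor theory applies there. Tietze's theorem then reduces existence to the case of continuous data.

Several ingredients are borrowed. Subtracting $\eps v$ to neutralize an exceptional set is the Phragm\'en--Lindel\"of device, used for such problems in \cite{nilsson25,nilsson,dlh}. Monotone limits of bounded solutions also appear in \cite{nilsson}. The perturbation by $|z|^2$ is that of Bedford and Taylor \cite{bt82}, and the barrier argument of Section~\ref{sec:boundary} is classical. Our boundary condition is a plurisubharmonic version of Cornea's controlled convergence for harmonic functions \cite{cornea}. For other comparison principles for unbounded functions, see \cite{ddlp}.

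\section{A counterexample in the unit ball}\label{sec:example}
Let $\B$ be the unit ball in $\C^2$ and let $\eta=(1,0)$. The measure $\mu=0$ is compliant on $\B$ \cite{bt76}, and the weight $1-\log(|1-z_1|/2)$ shows that $\{\eta\}$ is b-pluripolar. By B\l ocki's results \cite{blocki04,blocki06}, $\cE(\B)$ consists of the nonpositive plurisubharmonic functions in $W^{1,2}_{\mathrm{loc}}(\B)$.

The idea is to make the data very negative on short arcs close to $\eta$ that lie in complex lines. Quasiboundedness puts no restriction on the size of the data along such arcs, while the maximum principle carries their size across the ball.

\begin{theorem}\label{example}
There exist a pluri-quasibounded function $\varphi:\bd\B\to(-\infty,0]$, continuous off $\eta$, and a function $\psi\in\cE(\B)$ with $\limsup_{z\to\zeta}\psi(z)\leq\varphi(\zeta)$ for all $\zeta\in\bd\B$, such that the following holds. If $u\in\psh(\B)$ and
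\[
\limsup_{z\to\zeta}u(z)\leq\varphi(\zeta)\qquad\text{for all }\zeta\in\bd\B\setminus\{\eta\},
\]
then $\liminf_{z\to\zeta}u(z)=-\infty$ for every $\zeta\in\bd\B$. In particular, \eqref{D} has no solution for $E=\{\eta\}$.
\end{theorem}

\begin{proof}
Choose pairwise disjoint closed spherical caps $C_k\subset\bd\B\setminus\{\eta\}$, $k\geq1$, which shrink to $\eta$. Let $\eta_k$ be the center of $C_k$, and let $\chi_k:\bd\B\to[0,1]$ be continuous and supported in $C_k$, with $\chi_k(\eta_k)=1$. Choose points $x_k\in\B$ that accumulate at every point of $\bd\B$, with $x_k$ not on the complex line through $\eta$ and $\eta_k$. The complex line $L_k$ through $x_k$ and $\eta_k$ then misses $\eta$. It is the zero set of
\[
\ell_k(z):=\tfrac12\langle z-x_k,e_k\rangle
\]
for some unit vector $e_k$, and $|\ell_k|<1$ on $\overline\B$.

Let $\omega_k$ be the harmonic measure of the disk $L_k\cap\B$ at $x_k$. Since $\eta_k$ lies on the boundary of this disk, $\int\chi_k\,d\omega_k>0$. Pick $a_k\geq1$ with $a_k\int\chi_k\,d\omega_k\geq k$, and put
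\[
c_k:=4^{-k}/a_k,\qquad \psi_k:=\max(c_k\log|\ell_k|,-a_k),
\]
\[
\varphi:=\sum_k\chi_k\psi_k,\qquad \psi:=\sum_k\psi_k,\qquad v:=1-\sum_k kc_k\log|\ell_k|.
\]
Each $\psi_k$ is negative and continuous on $\overline\B$, so $\varphi$ is finite, nonpositive and continuous off $\eta$. The negative plurisubharmonic functions $\log|\ell_k|$ form a bounded sequence in $L^2(\B)$. Hence the last two series converge in $L^2(\B)$, the function $\psi$ is plurisubharmonic, and $v$ is a weight.

On $C_k$ we have $|\varphi|\leq|\psi_k|\leq\min(a_k,v/k)$, and $\varphi=0$ outside the caps. Thus $|\varphi|\leq v/j+\max_{k\leq j}a_k$ for every $j$, so $\varphi$ is pluri-quasibounded. Since $\psi\leq\psi_k\leq0$ for all $k$, and $\psi_k\leq\varphi$ on $C_k$, the upper limits of $\psi$ on $\bd\B$ are at most $\varphi$. Taking $t=\langle z-x_k,e_k\rangle$ as one of two orthonormal coordinates, we find that
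\[
\int_\B|\nabla\psi_k|^2\,dV\leq\pi c_k^2\int_{2e^{-a_k/c_k}<|t|<2}\frac{dA(t)}{|t|^2}=2\pi^2a_kc_k=2\pi^24^{-k}.
\]
So $\sum_k\|\nabla\psi_k\|_{L^2}<\infty$, which gives $\psi\in W^{1,2}(\B)$ and therefore $\psi\in\cE(\B)$.

Finally, let $u$ be as in the statement. The circle $L_k\cap\bd\B$ avoids $\eta$, and on it $\varphi\leq\chi_k\psi_k=-a_k\chi_k$. The maximum principle in the disk $L_k\cap\B$ yields
\[
u(x_k)\leq-a_k\int\chi_k\,d\omega_k\leq-k,
\]
and the points $x_k$ accumulate everywhere on $\bd\B$.
\end{proof}

\begin{remark}
For $\varphi\leq0$, the solution in \cite{nilsson} is obtained as the decreasing limit of the solutions with data $\max(\varphi,-k)$. Such a limit inherits the bound on the upper boundary limits, but need not inherit the bound on the lower ones. This is the step that fails for the data above. The same data contradict the existence statement in \cite[Theorem~5.1]{nilsson}.
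\end{remark}

\section{Quasibounded solutions}\label{sec:main}
From now on, $\mu$ is a compliant measure on $\Omega$, the set $E\subset\bd\Omega$ is b-pluripolar, and $\varphi:\bd\Omega\to[-\infty,+\infty]$ is a pluri-quasibounded function whose restriction to $\bd\Omega\setminus E$ is finite and continuous. By a \textit{minorant} of $\varphi$ we mean a function $\psi\in\psh(\Omega)$ such that $\psi\prec v$ for some weight $v$ and
\[
\limsup_{z\to\zeta}\psi(z)\leq\varphi(\zeta)\qquad\text{for all }\zeta\in\bd\Omega\setminus E.
\]
The first requirement is automatic if $\psi\leq0$. Since $\cE(\Omega)$ is the set of nonpositive functions in $\cD(\Omega)$ \cite{blocki06}, a minorant in $\cE(\Omega)$ in the sense of \cite{nilsson} is a minorant in $\cD(\Omega)$ in our sense.

\begin{definition}
Let $v$ be a weight. A sequence $(z_k)$ in $\Omega$ is \textit{$v$-bounded} if $\sup_kv(z_k)<\infty$. A function $u$ on $\Omega$ has \textit{boundary values $\varphi$ relative to $v$} if $|u|\prec v$ and
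\[
u(z_k)\to\varphi(\zeta)\qquad\text{for every $v$-bounded sequence }z_k\to\zeta\in\bd\Omega.
\]
\end{definition}

This property also persists when another weight is added to $v$. A boundary point is the limit of a $v$-bounded sequence if and only if $v$ is finite there, so the condition prescribes $\varphi$ everywhere outside a b-pluripolar set.

We use three standard facts about the Monge--Amp\`ere operator. For a constant $T$, write $f_T:=\max(f,-T)$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \textit{Bounded functions} \cite{bt82}. If $f,g$ are locally bounded and plurisubharmonic on an open set $U$, then $(dd^c(f+g))^n\geq(dd^cf)^n+(dd^cg)^n$. If moreover $\{f<g\}\Subset U$, then
\[
\int_{\{f<g\}}(dd^cg)^n\leq\int_{\{f<g\}}(dd^cf)^n .
\]
If locally bounded plurisubharmonic functions $f_k$ increase almost everywhere to $f$, then $(dd^cf_k)^n\to(dd^cf)^n$ weakly.
\item\label{F2} \textit{Locality.} If two locally bounded plurisubharmonic functions agree on a plurifinely open set, such as $\{f<g\}$ with $f,g$ plurisubharmonic, then so do their Monge--Amp\`ere measures \cite{bt87}. If $f\in\cD(\Omega)$, then $(dd^cf)^n=(dd^cf_T)^n$ on $\{f>-T\}$. The latter is \cite[Theorem~4.1]{kh} (see also \cite{bgz}), applied on small balls after subtracting a constant.
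\item\label{F3} \textit{The class $\cD(\Omega)$} \cite{blocki04,blocki06,cegrell}. It contains the locally bounded plurisubharmonic functions, and every plurisubharmonic function that majorizes one of its members. If locally bounded plurisubharmonic functions $f_j$ decrease to $f\in\cD(\Omega)$, then $(dd^cf_j)^n\to(dd^cf)^n$ weakly.
\end{enumerate}
Recall also that weights are locally integrable, and that an inequality between subharmonic functions holds everywhere once it holds almost everywhere.

All our comparisons will come from the next lemma. Note that $p$ and $-v$ need not belong to $\cD(\Omega)$.

\begin{lemma}\label{comparison}
Let $u,w\in\cD(\Omega)$ satisfy $(dd^cu)^n\leq(dd^cw)^n$, let $p\in\psh(\Omega)$, and let $v$ be a weight with $-u\prec v$ and $w+p\prec v$. Let $U\subset\Omega$ be open, and suppose that
\[
\limsup_{k\to\infty}\,(w+p-u)(z_k)\leq0
\]
for every $v$-bounded sequence $(z_k)$ in $U$ that converges to a point of $\bd U$. Then $w+p\leq u$ on $U$.
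\end{lemma}

\begin{proof}
Fix $\eps>0$ and $R>\sup_\Omega|z|$, and put
\[
q:=\eps(|z|^2-R^2),\qquad r:=p-\eps v,\qquad s:=w+r+q,\qquad G:=U\cap\{u<s\}.
\]
On $G$ the weight $v$ is finite, and for some constant $M$,
\[
\eps\leq\eps v<w+p-u\leq\tfrac23\eps v+M .
\]
Hence $v$ is bounded on $G$. The boundary hypothesis now gives $G\Subset U$, and $-u\prec v$ shows that $u$, and with it $s$, is bounded from below on $G$. Since $w$ and $r$ are bounded from above on the compact set $\overline G$, they too are bounded from below on $G$.

Choose $T$ such that $u,w,r,s>-T$ on $G$. Then $G=U\cap\{u_T<s_T\}$, and $s_T=w_T+r_T+q$ on $G$. By \ref{F1} and \ref{F2},
\begin{align*}
\int_G(dd^cw)^n+\int_G(dd^cq)^n&\leq\int_G\big(dd^c(w_T+r_T+q)\big)^n=\int_G(dd^cs_T)^n\\
&\leq\int_G(dd^cu_T)^n=\int_G(dd^cu)^n\leq\int_G(dd^cw)^n<\infty .
\end{align*}
As $(dd^cq)^n$ is a positive multiple of Lebesgue measure, $G$ has volume zero. Letting $\eps\to0$ along a sequence, we get $w+p\leq u$ almost everywhere on $U$, and hence everywhere on $U$.
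\end{proof}

The second lemma approximates $\varphi$ by continuous data. Fix a weight $v$ with $|\varphi|\prec v$ and $v=+\infty$ on $E$, and let
\[
\Gamma:=\{\zeta\in\bd\Omega\mathrel{;}v(\zeta)<\infty\}\subset\bd\Omega\setminus E .
\]

\begin{lemma}\label{tietze}
For every $j\geq1$ there is $g_j\in C(\bd\Omega)$ with $|g_j-\varphi|\leq v/j$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\eps=1/(3j)$, and choose $M>0$ with $|\varphi|\leq\eps v+M$. The set $K:=\bd\Omega\cap\{\eps v\leq2M\}$ is compact, and $\varphi|_K$ is continuous with $|\varphi|\leq3M$ on $K$. By Tietze's theorem it extends to $g_j\in C(\bd\Omega)$ with $|g_j|\leq3M$. On $\Gamma\setminus K$ we have $|g_j-\varphi|\leq\eps v+4M\leq3\eps v$.
\end{proof}

We can now prove the corrected form of Nilsson's theorem.

\begin{theorem}\label{main}
Suppose that $\varphi$ has a minorant in $\cD(\Omega)$, for instance one in $\cE(\Omega)$.
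\begin{enumerate}[label=\textup{(\alph*)}]
\item There is exactly one $u\in\cD(\Omega)$ with $(dd^cu)^n=\mu$ that has boundary values $\varphi$ relative to some weight. It is pluri-quasibounded, and $u\geq\psi+P0$ for every minorant $\psi$ of $\varphi$.
\item Every pluri-quasibounded solution of \eqref{D} equals $u$. In particular, \eqref{D} has at most one such solution.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Uniqueness.} Two functions as in (a) have boundary values $\varphi$ relative to a common weight, so they coincide by Lemma~\ref{comparison} with $p=0$ and $U=\Omega$. If $u'$ is a pluri-quasibounded solution of \eqref{D}, take a weight $v'$ with $|u'|\prec v'$ and $v'=+\infty$ on $E$. No $v'$-bounded sequence converges to a point of $E$, so $u'$ has boundary values $\varphi$ relative to $v'$. Thus (b) follows from (a).

\textit{Construction.} For $f,g\in C(\bd\Omega)$ and $\delta\geq0$, Lemma~\ref{comparison} with $p=-\delta v$ (read as $p=0$ if $\delta=0$) gives
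\begin{equation}\label{stability}
f\leq g+\delta v\ \text{ on }\Gamma\quad\Longrightarrow\quad Pf\leq Pg+\delta v\ \text{ on }\Omega .
\end{equation}
Take $g_j$ from Lemma~\ref{tietze}, and put $g_{jk}:=\max(g_j,\dots,g_k)$ for $j\leq k$. Then $|g_{jk}-\varphi|\leq v/j$ on $\Gamma$. By \eqref{stability}, the functions $Pg_{jk}$ increase with $k$, decrease with $j$, and satisfy
\begin{equation}\label{squeeze}
Pg_i-2v/i\leq Pg_{jk}\leq Pg_i+2v/i\qquad(i\leq j\leq k).
\end{equation}
Since $v$ is locally integrable, the sub-mean value inequality shows that they are locally uniformly bounded from above. The upper semicontinuous regularization $u_j:=(\sup_kPg_{jk})^*$ is therefore plurisubharmonic. It is locally bounded because $u_j\geq Pg_j$, and $(dd^cu_j)^n=\mu$ by \ref{F1}. The sequence $(u_j)$ decreases; let $u$ be its limit. The inequalities \eqref{squeeze} pass to $u_j$ almost everywhere, hence everywhere, and so
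\begin{equation}\label{estimate}
Pg_i-2v/i\leq u\leq Pg_i+2v/i\qquad\text{for all }i .
\end{equation}
In particular, $u$ is plurisubharmonic and $|u|\prec v$. If $z_k\to\zeta\in\bd\Omega$ with $v(z_k)\leq t$, then $v(\zeta)\leq t$, and \eqref{estimate} gives
\[
\limsup_{k\to\infty}|u(z_k)-\varphi(\zeta)|\leq 2t/i+|g_i(\zeta)-\varphi(\zeta)|\leq 3t/i
\]
for all $i$. Thus $u$ has boundary values $\varphi$ relative to $v$.

\textit{The equation.} Let $\psi$ be a minorant of $\varphi$, with $\psi\prec v'$. Since $\varphi-v/i\leq g_i$ on $\Gamma$, we may apply Lemma~\ref{comparison} with the weight $v+v'$ to the functions $Pg_i$, $w=P0$ and $p=\psi-v/i$. Together with \eqref{estimate}, this yields
\[
\psi+P0\leq Pg_i+v/i\leq u+3v/i\qquad\text{on }\{v<\infty\}.
\]
Letting $i\to\infty$, we get $\psi+P0\leq u$. Now take $\psi\in\cD(\Omega)$. As $P0$ is bounded, \ref{F3} shows that $u\in\cD(\Omega)$ and $(dd^cu)^n=\lim_j(dd^cu_j)^n=\mu$.
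\end{proof}

\begin{remark}
It was conjectured in \cite{nilsson} that a minorant in $\cD(\Omega)$ could replace the minorant in $\cE(\Omega)$. Theorem~\ref{main} confirms this for the corrected problem, with minorants understood to be quasibounded from above. Such a minorant is necessary for \eqref{D} to have a pluri-quasibounded solution, since the solution would itself be one.
\end{remark}

\section{Attainment of the boundary values}\label{sec:boundary}
We keep the hypotheses of Theorem~\ref{main}, together with the functions $u$ and $v$ from its proof. It remains to decide when $u$ solves \eqref{D}. Unboundedness, as in Theorem~\ref{example}, turns out to be the only obstruction.

\begin{lemma}\label{barrier}
Let $\zeta\in\bd\Omega\setminus E$. If $u$ is bounded from below near $\zeta$, then $\liminf_{z\to\zeta}u(z)\geq\varphi(\zeta)$. If $u$ is bounded from above near $\zeta$, then $\limsup_{z\to\zeta}u(z)\leq\varphi(\zeta)$.
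\end{lemma}

\begin{proof}
Let $b:=P(-|\cdot-\zeta|^2)$. Then $b(z)\to0$ as $z\to\zeta$, and the maximum principle for $b+|z-\zeta|^2$ gives $b\leq-|z-\zeta|^2$. Given $\eps>0$, choose $\rho>0$ so small that $|\varphi-\varphi(\zeta)|\leq\eps$ on $\Gamma\cap B(\zeta,\rho)$, and that $u\geq-C$ (in the second case, $u\leq C$) on $U:=\Omega\cap B(\zeta,\rho)$ for some constant $C$. Take $A\geq1$ with $A\rho^2\geq C+|\varphi(\zeta)|$. We claim that on $U$,
\[
Ab+\varphi(\zeta)-\eps\leq u,\qquad\text{respectively}\qquad u+Ab\leq\varphi(\zeta)+\eps .
\]
Each inequality holds in the limit along $v$-bounded sequences in $U$ that converge to a point $\xi\in\bd U$. Indeed, if $|\xi-\zeta|=\rho$, this follows from the choice of $A$. Otherwise $\xi\in\Gamma\cap B(\zeta,\rho)$, and $u$ tends to $\varphi(\xi)$ along the sequence. Lemma~\ref{comparison} therefore proves the claim. In the first case we take $w=Ab$, for which $(dd^cw)^n=A^n\mu\geq\mu$, and $p=\varphi(\zeta)-\eps$. In the second we compare the constant $\varphi(\zeta)+\eps$ with $w=u$ and $p=Ab$. Now let $z\to\zeta$ and then $\eps\to0$.
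\end{proof}

By a \textit{majorant} of $\varphi$ we mean a superharmonic function $h\geq0$ on $\Omega$, not necessarily plurisuperharmonic, with $\liminf_{z\to\zeta}h(z)\geq\varphi(\zeta)$ for all $\zeta\in\bd\Omega\setminus E$.

\begin{theorem}\label{attain}
Under the hypotheses of Theorem~\ref{main}, the problem \eqref{D} has a pluri-quasibounded solution, necessarily unique, if and only if $u$ is bounded near every point of $\bd\Omega\setminus E$. This is the case if, for each $\zeta\in\bd\Omega\setminus E$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item some minorant of $\varphi$ is bounded near $\zeta$, and
\item some majorant of $\varphi$ is bounded near $\zeta$.
\end{enumerate}
Condition \textup{(i)} is also necessary.
\end{theorem}

\begin{proof}
The equivalence follows from Theorem~\ref{main}(b) and Lemma~\ref{barrier}. Condition (i) is necessary because a pluri-quasibounded solution is a minorant with a finite limit at $\zeta$.

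Since $u\geq\psi+P0$ for every minorant $\psi$, it remains to check that $u\leq h$ for every majorant $h$. For $\eps>0$, the function $u-h-\eps v$ is subharmonic. Its upper limit is nonpositive along $v$-bounded sequences that approach $\bd\Omega$. Along sequences on which $v\to\infty$ it tends to $-\infty$, because $u\prec v$. It is therefore nonpositive by the maximum principle, and we let $\eps\to0$.
\end{proof}

\begin{remark}
Condition (ii) is trivial if $\varphi$ is bounded from above. It also holds whenever $\Omega$ is a ball. In that case $v$ is integrable on the sphere by Fatou's lemma, so $E$ is a null set and $\varphi$ is integrable. The Poisson integral of $\max(\varphi,0)$ then tends to $\max(\varphi(\zeta),0)$ at each $\zeta\notin E$. In both situations, (i) is exactly the hypothesis missing from \cite[Theorem~3.7]{nilsson}. For bounded $\varphi$, constants satisfy (i) and (ii), and we recover the existence and uniqueness in \cite[Theorem~2.3]{nilsson25}.
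\end{remark}

\begin{remark}
The original statement cannot be repaired by enlarging $E$. Take $\varphi$ from Theorem~\ref{example} and $E=\{\eta\}$. As $h=0$ is a majorant, $u\leq0$, and Lemma~\ref{barrier} gives $\limsup_{z\to\zeta}u(z)\leq\varphi(\zeta)$ for all $\zeta\neq\eta$. By Theorem~\ref{example}, $u$ has no finite limit at any point of $\bd\B$. On the other hand, the characterization of $u$ in Theorem~\ref{main}(a) does not involve $E$, so a pluri-quasibounded solution of \eqref{D} for a larger b-pluripolar set would equal $u$. Since $\bd\B$ is not b-pluripolar, there is no such solution.
\end{remark}

\end{document}
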